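\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Avg}{Avg}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}:\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz retraction by successive pulling]
{Lipschitz Retraction of Finite Subset Spaces by Successive Pulling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normed space and $X(n)$ the space of its nonempty subsets with at
most $n$ points. Akofor constructed retractions $X(n)\to X(n-1)$ that are
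H\"older continuous on bounded sets, and Kovalev recently constructed Lipschitz
ones. We give a one-page proof of both existence theorems, based on the triangle
inequality. The points take turns pulling all the others toward themselves by the
original minimum separation, and the outcome is averaged over all orders of
turns. A second short argument, not needed for the first, gives a Lipschitz
constant below $30n$. This has the optimal order of growth and improves the
known bound $O(n\log n)$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Basic setup}
For a normed space $X$, the \emph{finite subset space}
$X(n):=\{A\subset X:1\le|A|\le n\}$ carries the Hausdorff distance
\[
d_H(A,B):=\max\Big\{\max_{a\in A}\min_{b\in B}\|a-b\|,\
\max_{b\in B}\min_{a\in A}\|a-b\|\Big\}.
\]
For $k<n$, a \emph{retraction} $X(n)\to X(k)$ is a continuous map that fixes every
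element of $X(k)$. In the terminology of \cite{thesis}, $X$ has the \emph{finite
subset retraction (FSR) property} when $X(n-1)$ is a Lipschitz retract of $X(n)$
for each $n\ge2$.

\subsection{Motivation and related work}
Kovalev \cite{K16} proved the FSR property for Hilbert spaces and asked whether
Banach spaces have it. Ba\v{c}\'ak and Kovalev \cite{BK} extended the result to
Hadamard spaces. For an arbitrary normed space, the main retraction theorem of
Akofor's dissertation \cite[Theorem 4.3.7]{thesis}, also published in \cite{A19},
gives a retraction $r:X(n)\to X(n-1)$ that is H\"older continuous on bounded sets.
Its proof yields the estimate
\begin{equation}\label{Holder}
d_H\big(r(A),r(B)\big)\le
n(2n-1)\,\diam(A\cup B)^{1-\frac1{2n-1}}\,d_H(A,B)^{\frac1{2n-1}}.
\end{equation}
There the points follow a system of differential equations until two of them
collide, and the analysis uses semi-inner products and a singular Gronwall
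inequality. Separate arguments in \cite[Sections 4.1, 4.2, 5.2]{thesis} give
Lipschitz retractions onto $X(1)$ and $X(2)$, and onto $X(n-1)$ when
$\dim X<\infty$.

Kovalev \cite{K26} has since proved the FSR property for all normed spaces, in two
ways. The first interpolates the points harmonically on their single-linkage tree
and follows the interpolant as the tree changes. It gives retractions
$X(n)\to X(k)$ with constant $2+8n(n-1)$ \cite[Theorem 1.1]{K26}. The second
embeds $X$ in a space $\ell^\infty(\Gamma)$, solves a convex minimization problem
in each coordinate, and returns to $X$ through exponentially weighted averages. It
gives retractions $X(n)\to X(n-1)$ with constant $1+48n\log(n+1)$
\cite[Theorem 1.2]{K26}.

\subsection{Objectives and contributions}
Our aim is a simpler proof. The retraction in Theorem \ref{Main} comes from
composing and averaging finitely many explicit Lipschitz maps of $X^n$, so there
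is no flow, tree, minimizer or system of weights to analyze. It is Lipschitz for
every normed space, and it satisfies \eqref{Holder} with $3$ in place of
$n(2n-1)$ (Corollary \ref{Consequences}). Thus it recovers Akofor's theorem in
full, along with the other existence results of \cite{thesis} listed above.

The bound in Theorem \ref{Main} is exponential in $n$. For readers interested in
constants, Theorem \ref{Linear} gives another short construction, with constant
less than $30n$. To our knowledge, this is the first linear bound valid in all
normed spaces. Both constructions rely on Lemma \ref{Descent}, whose argument is
due to Kovalev \cite{K16} and also appears in \cite{A19,thesis,K26}. Other
borrowed ideas are identified in Remarks \ref{Credit1} and \ref{Credit2}.

\subsection{Descriptive summary}
Section \ref{Existence} contains the complete proof of the main theorem.
Section \ref{Growth} is a supplement on the growth of the constants. No proof in
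either section depends on a cited result.

\subsection{Notation and conventions}
Throughout, $n\ge2$ and $X$ is a normed space, not necessarily complete. The convex
hull of $A\subset X$ is $\Conv(A)$. For $x=(x_1,\dots,x_n)\in X^n$ and a
permutation $\pi\in S_n$, we write $x\pi:=(x_{\pi(1)},\dots,x_{\pi(n)})$ and
\[
\|x\|:=\max_i\|x_i\|,\qquad q(x):=\{x_1,\dots,x_n\},\qquad
\delta(x):=\min_{i\ne j}\|x_i-x_j\|.
\]
The map $q:X^n\to X(n)$ is onto and $1$-Lipschitz. The \emph{minimum separation}
$\delta$ is $2$-Lipschitz on $X^n$, and $\delta(x)=0$ exactly when $|q(x)|<n$.

\section{FSR Property I: Existence of the Retractions}\label{Existence}

We first reduce the problem to one about ordered tuples, and then solve that
problem by pulling.

\subsection{From tuples to finite subsets}

\begin{lmm}[Unordering]\label{Descent}
Let $L,M\ge0$. Suppose $F:X^n\to X^n$ satisfies the following for all
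$x,y\in X^n$.
\begin{itemize}
\item[(a)] $F(x\pi)=F(x)\pi$ for every $\pi\in S_n$.
\item[(b)] Two entries of $F(x)$ are equal.
\item[(c)] $\|F(x)-x\|\le M\delta(x)$.
\item[(d)] $\|F(x)-F(y)\|\le L\|x-y\|$ whenever $\delta(x)\ge\delta(y)$ and
$\delta(x)>2\|x-y\|$.
\end{itemize}
Then $r(q(x)):=q(F(x))$ defines a retraction $r:X(n)\to X(n-1)$ with
$\Lip(r)\le\max(L,1+4M)$.
\end{lmm}

\begin{proof}
If $|q(x)|<n$, then $F(x)=x$ by (c). If $|q(x)|=n$, then $q(x)$ determines $x$ up to
a permutation, and so determines $q(F(x))$ by (a). Hence $r$ is well defined and
fixes $X(n-1)$ pointwise. By (b), its values lie in $X(n-1)$.

Let $A=q(x)$, $B=q(y)$ and $\rho:=d_H(A,B)$, where we may assume
$\delta(x)\ge\delta(y)$. If $\delta(x)\le2\rho$, then (c) gives
\[
d_H\big(r(A),r(B)\big)\le M\delta(x)+\rho+M\delta(y)\le(1+4M)\rho.
\]
If $\delta(x)>2\rho$, the $n$ closed balls of radius $\rho$ about the $x_i$ are
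disjoint, and each contains an entry of $y$. After permuting $y$ we have
$\|x-y\|\le\rho$, and (d) gives $d_H(r(A),r(B))\le L\rho$.
\end{proof}

\subsection{Concrete Lipschitz retractions $X(n)\to X(n-1)$}

\begin{dfn}[Shrinking map]
For $t\ge0$, the map $J_t:X\to X$ moves each vector a distance $t$ toward the
origin, stopping if it arrives:
\[
J_t(v):=0\quad\text{if }\|v\|\le t,\qquad
J_t(v):=v-t\frac{v}{\|v\|}\quad\text{if }\|v\|>t.
\]
\end{dfn}

\begin{lmm}[Shrinking is nonexpansive]\label{Shrink}
For all $u,v\in X$ and $s,t\ge0$,
\[
\|J_t(u)-J_s(v)\|\le\|u-v\|+|t-s|.
\]
\end{lmm}

\begin{proof}
Since $\|J_t(v)-J_s(v)\|\le|t-s|$, we may assume $s=t$, and then
$\|u\|\ge\|v\|$ by symmetry. If $\|v\|\le t$, the left side equals
$\max(\|u\|-t,0)\le\|u-v\|$. Otherwise,
\[
J_t(u)-J_t(v)=\Big(1-\frac t{\|v\|}\Big)(u-v)
+\frac t{\|v\|}\cdot\big(\|u\|-\|v\|\big)\frac u{\|u\|}
\]
is a convex combination of two vectors of norm at most $\|u-v\|$.
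\end{proof}

\begin{thm}[FSR property of normed spaces]\label{Main}
For every normed space $X$ and every $n\ge2$, there is a retraction
$r:X(n)\to X(n-1)$ such that $\Lip(r)\le3^n$ and $r(A)\subset\Conv(A)$ for all
$A\in X(n)$.
\end{thm}

\begin{proof}
We construct a map $F$ satisfying the hypotheses of Lemma \ref{Descent}.

\step{1. Pulling toward one entry}
For $1\le k\le n$ and $t\ge0$, define $P_k^t:X^n\to X^n$ by
\[
P_k^t(x)_i:=x_k+J_t(x_i-x_k).
\]
This \emph{pull} moves each $x_i$ by at most $t$ along the segment to $x_k$, and
sends it to $x_k$ if $\|x_i-x_k\|\le t$. By Lemma \ref{Shrink},
\begin{align}
\|P_k^t(x)_i-P_k^t(x)_j\|&\le\|x_i-x_j\|,\label{NoSpread}\\
\|P_k^t(x)-P_k^s(y)\|&\le3\|x-y\|+|t-s|.\label{OnePull}
\end{align}

\step{2. Definition of $F$}
For $x\in X^n$ and $\sigma\in S_n$, let
\[
F_\sigma(x):=P_{\sigma(n-1)}^{\delta(x)}\circ\cdots\circ
P_{\sigma(1)}^{\delta(x)}(x),\qquad
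F(x):=\frac1{n!}\sum_{\sigma\in S_n}F_\sigma(x).
\]
All $n-1$ pulls use the separation $\delta(x)$ of the original tuple. Hence (c)
holds with $M=n-1$. Every entry of $F(x)$ lies in $\Conv(q(x))$. From
$P_k^t(x\pi)=P_{\pi(k)}^t(x)\pi$ we get $F_\sigma(x\pi)=F_{\pi\circ\sigma}(x)\pi$,
and averaging over $\sigma$ gives (a).

\step{3. A closest pair merges}
Fix $i\ne j$ with $\|x_i-x_j\|=\delta(x)$. For any $\sigma$, one of these two
indices, say $i$, occurs among $\sigma(1),\dots,\sigma(n-1)$. When its turn comes,
entries $i$ and $j$ are still within $\delta(x)$ of each other by
\eqref{NoSpread}, so the pull toward entry $i$ makes them equal. By
\eqref{NoSpread} again, they stay equal. Thus $F_\sigma(x)_i=F_\sigma(x)_j$ for
every $\sigma$, and so $F(x)_i=F(x)_j$. This proves (b).

\step{4. Lipschitz estimate}
Let $x,y\in X^n$ and $\rho:=\|x-y\|$, so that $|\delta(x)-\delta(y)|\le2\rho$. Fix
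$\sigma$, and let $e_m$ be the distance between the two tuples after $m$ pulls.
Then $e_0=\rho$, and $e_{m+1}\le3e_m+2\rho$ by \eqref{OnePull}. Therefore
$e_{n-1}\le(2\cdot3^{n-1}-1)\rho\le3^n\rho$. Averaging over $\sigma$ gives (d) with
$L=3^n$. Since $1+4(n-1)\le3^n$, Lemma \ref{Descent} completes the proof.
\end{proof}

\begin{crl}[H\"older estimate, Retractions onto $X(k)$]\label{Consequences}
Let $X$ be a normed space.
\begin{itemize}
\item[(i)] The retraction of Theorem \ref{Main} satisfies \eqref{Holder}, even with
the factor $n(2n-1)$ replaced by $3$.
\item[(ii)] For every convex set $K\subset X$ and all $1\le k<n$, there is a
Lipschitz retraction $K(n)\to K(k)$ whose constant is bounded in terms of $n$
alone.
\end{itemize}
\end{crl}

\begin{proof}
(i) Both $r(A)$ and $r(B)$ lie in $\Conv(A\cup B)$, which has diameter
$D:=\diam(A\cup B)$. With $\theta:=1/(2n-1)$ we have $n\theta\le1$, and so
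\[
d_H\big(r(A),r(B)\big)\le\min\big(D,\,3^nd_H(A,B)\big)
\le D^{1-\theta}\big(3^nd_H(A,B)\big)^\theta
\le3D^{1-\theta}d_H(A,B)^\theta.
\]
(ii) Compose the retractions $X(n)\to X(n-1)\to\cdots\to X(k)$. Each of them maps
subsets of $K$ to subsets of $K$.
\end{proof}

\begin{rmk}[Connection with earlier proofs]\label{Credit1}
The map $J_t$ is the familiar soft-thresholding map, and we claim no novelty for
Lemma \ref{Shrink}. It is the resolvent form of the semi-monotonicity of
$v\mapsto v/\|v\|$ in \cite[Lemma 4.3.6]{thesis}. Splitting the mutual attraction
of the points into elementary moves is in the spirit of \cite{BK}, where the moves
approximate a gradient flow. Prescribing the amount of motion by $\delta(x)$,
instead of waiting for a collision, occurs in \cite[Section 4]{K21} for the line
and in \cite[Section 4]{K26}.

The new observation is Step 3. A pull applies one nonexpansive map of $X$ to all
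the entries, so a single round of pulls merges a closest pair, whatever the order.
The condition $x_i=x_j$ is linear, so it survives the averaging that restores
symmetry.
\end{rmk}

\section{FSR Property II: Linear Growth of the Constants}\label{Growth}

We now apply Lemma \ref{Descent} to a different map. It replaces each point by the
mean of its cluster, averaged over the scales between $\delta(x)$ and $2\delta(x)$.

\begin{dfn}[Cluster, Mean]
For $x\in X^n$ and $t\in\mathbb R$, join two indices $j,k\in\{1,\dots,n\}$ by an
edge if $\|x_j-x_k\|\le t$. The cluster $C_i(x,t)$ is the connected component of
$i$ in this graph. For a nonempty set $C$ of indices, let
$\Avg_C(x):=\frac1{|C|}\sum_{j\in C}x_j$.
\end{dfn}

\begin{lmm}[Mean of part of a cluster]\label{Part}
If $t\ge0$, $C=C_i(x,t)$ and $\emptyset\ne E\subset C$, then
\[
\|\Avg_C(x)-\Avg_E(x)\|\le t\,|C\setminus E|.
\]
\end{lmm}

\begin{proof}
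We may assume $E\ne C$. Since $C$ is connected, the convex hull of
$\{x_j:j\in C\}$ has diameter at most $t|C|$. The claim then follows from
\[
\Avg_C(x)-\Avg_E(x)=\frac{|C\setminus E|}{|C|}
\big(\Avg_{C\setminus E}(x)-\Avg_E(x)\big).\qedhere
\]
\end{proof}

\begin{thm}[Linear bound]\label{Linear}
For every normed space $X$ and every $n\ge2$, there is a retraction
$r:X(n)\to X(n-1)$ such that $\Lip(r)\le1+30(n-1)$ and $r(A)\subset\Conv(A)$ for
all $A\in X(n)$.
\end{thm}

\begin{proof}
We again verify the hypotheses of Lemma \ref{Descent}.

\step{1. Definition of $F$}
Let
\[
F(x)_i:=\int_1^2\Avg_{C_i(x,s\delta(x))}(x)\,ds.
\]
The integrand is a step function, so $F(x)_i$ is a convex combination of entries of
$x$. Property (a) is clear. The two indices of a closest pair have the same cluster
for every $s\ge1$, which gives (b). Lemma \ref{Part} with $E=\{i\}$ gives (c) with
$M=2(n-1)$.

\step{2. Comparison of clusters}
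To prove (d), let $\rho:=\|x-y\|$ and $\delta:=\delta(x)$, and assume
$\delta\ge\delta(y)$ and $h:=2\rho/\delta<1$. Fix $i$, and write
$C_s:=C_i(x,s\delta)$ and $E_s:=C_i(y,s\delta(y))$. For $1\le s\le2$,
\begin{align*}
\|x_j-x_k\|\le(s-3h)\delta\ &\Longrightarrow\
\|y_j-y_k\|\le s\delta-4\rho\le s(\delta-2\rho)\le s\delta(y),\\
\|y_j-y_k\|\le s\delta(y)\ &\Longrightarrow\
\|x_j-x_k\|\le s\delta+2\rho=(s+h)\delta.
\end{align*}
Hence $C_{s-3h}\subset E_s\subset C_{s+h}$.

\step{3. Lipschitz estimate}
Apply Lemma \ref{Part} to the subsets $C_s$ and $E_s$ of $C_{s+h}$, with
$t=(s+h)\delta\le3\delta$. Since $\|\Avg_{E_s}(x)-\Avg_{E_s}(y)\|\le\rho$, we obtain
\[
\|\Avg_{C_s}(x)-\Avg_{E_s}(y)\|\le\rho+3\delta
\big(|C_{s+h}\setminus C_s|+|C_{s+h}\setminus C_{s-3h}|\big).
\]
The sets $C_s$ increase with $s$ and always contain $i$. So each of the other $n-1$
indices belongs to $C_{s+h}\setminus C_s$ for an interval of $s$ of length $h$, and
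to $C_{s+h}\setminus C_{s-3h}$ for an interval of length $4h$. Integrating over
$[1,2]$ gives
\[
\|F(x)_i-F(y)_i\|\le\rho+3\delta\cdot5h(n-1)=\big(1+30(n-1)\big)\rho.
\]
This is (d) with $L=1+30(n-1)\ge1+4M$.
\end{proof}

\begin{rmk}[Sharpness, Connection with \cite{K26}]\label{Credit2}
If $X\ne\{0\}$, every Lipschitz retraction $X(n)\to X(n-1)$ has constant at least
$n-3$; see \cite[Section 5]{K26}, which builds on \cite[Theorem 5.1]{AK}. So the
order of growth in Theorem \ref{Linear} is optimal in every nonzero normed space.
For the spaces $\ell^\infty(\Gamma)$, the better linear bound $2n-1$ is
\cite[Theorem 2.3]{K26}. For general $k$, composing our retractions does not recover
the quadratic bound for $X(n)\to X(k)$ in \cite[Theorem 1.1]{K26}.

The sets $C_i(x,t)$ are the classical single-linkage clusters, which also underlie
\cite[Section 3]{K26}, and Step 2 is a form of their known stability \cite{CM}.
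Averaging over a family of partitions is a standard tool in Lipschitz extension
\cite{LN}. The linear bound comes from the cancellation in Lemma \ref{Part}: a
cluster of large diameter has many members, so each member has little effect on
its mean.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{A19} E. Akofor, \emph{On Lipschitz retraction of finite subsets of normed
spaces}, Israel J. Math. \textbf{234} (2019), 777--808.

\bibitem{thesis} E. Akofor, \emph{Metric geometry of finite subset spaces}, PhD
dissertation, Syracuse University, 2020, arXiv:2004.09419.

\bibitem{AK} E. Akofor and L. V. Kovalev, \emph{Growth rate of Lipschitz constants
for retractions between finite subset spaces}, arXiv:2005.13579.

\bibitem{BK} M. Ba\v{c}\'ak and L. V. Kovalev, \emph{Lipschitz retractions in
Hadamard spaces via gradient flow semigroups}, Canad. Math. Bull. \textbf{59}
(2016), 673--681.

\bibitem{CM} G. Carlsson and F. M\'emoli, \emph{Characterization, stability and
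convergence of hierarchical clustering methods}, J. Mach. Learn. Res. \textbf{11}
(2010), 1425--1470.

\bibitem{K16} L. V. Kovalev, \emph{Lipschitz retraction of finite subsets of Hilbert
spaces}, Bull. Aust. Math. Soc. \textbf{93} (2016), 146--151.

\bibitem{K21} L. V. Kovalev, \emph{Lipschitz clustering in metric spaces},
arXiv:2108.03535.

\bibitem{K26} L. V. Kovalev, \emph{Lipschitz clustering in normed spaces and
barycentric spaces}, preprint, 2026, arXiv:2610.31555.

\bibitem{LN} J. R. Lee and A. Naor, \emph{Extending Lipschitz functions via random
metric partitions}, Invent. Math. \textbf{160} (2005), 59--95.

\end{thebibliography}

\end{document}
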